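\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}

\title{Root asymptotics and zero distribution for general Sobolev orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the polynomials orthogonal with respect to
$$(p,q)=\sum_{j=0}^r\int p^{(j)}\,\overline{q^{(j)}}\,d\mu_j,$$
where the $\mu_j$ are unrelated measures with compact support in the plane. The outer boundary of the joint support is assumed regular for the Dirichlet problem, apart from isolated points. We prove that the norms have regular $n$th root behaviour if and only if $\mu_0+\dots+\mu_r$ is regular in the sense of Stahl and Totik.

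In that case we find the limit distribution of the zeros, a question left open by Gautschi and Kuijlaars in 1997. It is the equilibrium measure, partly swept onto explicit level curves of the Green function. The whole sequence converges to it for almost every choice of smooth weights. On the real line no other limit is possible, but convergence can fail, even for Lebesgue measure on three intervals.
\end{abstract}

2020MSC: 42C05, 30C15, 31A15.

\section{Introduction}

Let $\mu_0,\dots,\mu_r$ be finite positive Borel measures with compact support in $\C$, and suppose that
\begin{equation}\label{pr}
(p,q)=\sum_{j=0}^r\int p^{(j)}\,\overline{q^{(j)}}\,d\mu_j
\end{equation}
is positive definite on the polynomials. We write $Q_n$ for the monic orthogonal polynomials and $q_n=Q_n/\|Q_n\|$ for the orthonormal ones. When $r\ge1$ there is in general no three--term recurrence, and the zeros need not be real even if all the measures lie on the real line.

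Alfaro, Moreno--Balc\'azar, Pe\~na and Rezola \cite{ampr} called for a general theory of these polynomials, comparable to the one for $r=0$. They treated the Laguerre weight with masses on the derivatives at the origin, and showed that a missing term of low order, which they call a hole, changes the behaviour of the nearby zeros. Their formulas were extended in \cite{pr}. Relative and strong asymptotics are known when the derivatives carry finitely many masses \cite{lmva}, and under Szeg\H{o} type conditions on a single arc or curve \cite{mf}. A Riemann--Hilbert representation has recently appeared in \cite{li}. We refer to \cite{mx} for a survey.

For $r=0$, the most general part of the theory is the one built by Stahl and Totik \cite{st}. It says when $\|Q_n\|^{1/n}$ tends to the capacity of the support, and how the zeros are then distributed. Here we take up these two questions for (\ref{pr}).

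The closest earlier work is by Gautschi and Kuijlaars \cite{gk}. They took $r=1$ and two regular measures with regular supports on the real line, and proved that the \emph{critical points} of $Q_n$ follow the equilibrium measure $\omega$ of the joint support $E$. For the \emph{zeros} they introduced an open set $V$, the union of those components of the sublevel sets of the Green function that miss $\supp\mu_0$. They showed that every limit distribution is carried by $E\cup\overline V$ and has the same balayage out of $V$ as $\omega$. This determines the limit only if $V$ is empty. For Lebesgue measure on two intervals, their computations showed a marked difference between even and odd degrees, and the limit was left undecided. The extensions to higher order and to the plane in \cite{lp,lpp} also assume regularity of individual measures, and they do not settle this case.

We prove first, in Theorem \ref{t1}, that the norms behave regularly exactly when the single measure $\mu_0+\dots+\mu_r$ is regular. No individual $\mu_j$ has to be regular, none has to dominate another, and discrete parts are allowed.

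The zeros are governed by holes of macroscopic size. Think of the graph of the Green function as a landscape. In a valley where the terms of low order are missing, a polynomial can be exponentially large at no cost. Fill each such valley with water until it drains, and call the resulting surface $G_0$. Theorem \ref{t2} shows that $G_0$ takes the place of the Green function in the growth of the kernels. Our main result, Theorem \ref{t4}, says:

\medskip
\textit{If $\mu_0+\dots+\mu_r$ is regular and each $\mu_j$ is multiplied by a random smooth weight, which may be arbitrarily close to $1$, then almost surely the zero distribution of $Q_n$ converges to $\frac1{2\pi}\Delta G_0$.}

\medskip
The same theorem gives the distribution for each derivative. It allows supports with interior, and there it appears to be new even for $r=0$.

The other results show that this is the right form of the answer. By Theorem \ref{t3}, for \emph{every} regular inner product on the real line, all limit points come from partial fillings, and the only possible limit is the one above. By Proposition \ref{p1}, the words ``almost surely'' cannot be removed. Finally, Theorem \ref{t5} settles the two--interval example just mentioned: even and odd degrees have the same limit.

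Potential theory gives upper bounds for $|q_n|$. The difficulty is the lower bound inside a valley, where $q_n$ is close to a polynomial of small degree whose coefficients may be small by cancellation. We show that such a cancellation is always unstable: some Fourier coefficient of some weight moves the value of $q_n$ at a speed that is not exponentially small. The final step is then an exclusion of parameters, as in Wegner's estimate for random operators \cite{we}.

Section 2 collects the tools from potential theory and defines the limit measures. Section 3 contains the polynomial inequalities. The general theorems are proved in Section 4, and the two examples are treated in Section 5. Unbounded supports are not considered.

\section{Notation and basic results}

We write $\|p\|$ for the norm given by (\ref{pr}), $\|f\|_X$ for the supremum norm on $X$, and $\mathbb P_n$ for the polynomials of degree at most $n$. The probability measure that counts the zeros of $p$ is $\nu(p)$. Convergence of measures is weak convergence.

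Put $\mu=\mu_0+\dots+\mu_r$ and $E=\supp\mu$. Let $K$ be the polynomially convex hull of the set of accumulation points of $E$. We make one standing assumption:

\medskip
\textit{$\cp K>0$, and the Green function $g$ of $\C\setminus K$ with pole at infinity, extended by $0$ to $K$, is continuous.}

\medskip
This holds, for instance, if $E$ consists of finitely many nondegenerate continua and of isolated points that accumulate only on them. Note that $\partial K\subset E$ and that $E\setminus K$ is countable, so $\cp E=\cp K$. The equilibrium measure is $\omega=\frac1{2\pi}\Delta g$.

For $t>0$ let $U_t=\{g<t\}$. A component $D$ of $U_t$ is called a \emph{basin of level $t$}. We have $g=t$ on $\partial D$, so $D$ meets $K$ by the minimum principle. It follows that there are finitely many basins of each level, and that $E\cap D$ is compact and infinite. Two basins are either disjoint or nested. The set $E\setminus U_t$ is finite, and we put
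$$W_t(z)=\prod_{x\in E\setminus U_t}(z-x)^{r+1}.$$

We use four known facts.

\begin{itemize}
\item[(A)] If $p\in\mathbb P_n$, then $|p|\le\|p\|_Ke^{ng}$. A monic polynomial of degree $n$ satisfies $\|p\|_K\ge(\cp K)^n$, and there are monic $T_n$ with $\|T_n\|_K^{1/n}\to\cp K$. See \cite[Section 5.5]{ra}.

\item[(B)] Let $0<b<t$ and $0<s<t-b$. There is $C$ such that, for every bounded holomorphic $f$ on $U_t$ and every $N$, some $p\in\mathbb P_N$ satisfies $\|f-p\|_{U_b}\le Ce^{-sN}\|f\|_{U_t}$. This is the Bernstein--Walsh theorem \cite[Theorem 6.3.1]{ra} for the set $\{g\le b\}$, together with the uniform boundedness principle.

\item[(C)] The measure $\mu$ is called \emph{regular} if the $n$th roots of the $L^2(\mu)$ norms of its monic orthogonal polynomials tend to $\cp E$. By \cite[Theorem 3.2.1]{st} and (A), this is equivalent to
$$\|p\|_K\le e^{o(n)}\|p\|_{L^2(\mu)}\quad\text{uniformly for }p\in\mathbb P_n.$$

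\item[(D)] Let $f_n$ be holomorphic in a domain, with $\frac1n\log|f_n|$ locally uniformly bounded above. Along a subsequence, these functions either converge in $L^1_{\rm loc}$ to a subharmonic function $u$, or tend locally uniformly to $u\equiv-\infty$. In both cases we write $f_n\leadsto u$, and for compact $X$
\begin{equation}\label{hartogs}
\limsup\tfrac1n\log\|f_n\|_X\le\max_Xu .
\end{equation}
See \cite[Theorem 4.1.9]{ho}.
\end{itemize}

Suppose that $f_n\leadsto u$. If $\limsup\frac1n\log|f_n|\le h$ with $h$ continuous, then $u\le h$ almost everywhere, and hence everywhere by the submean inequality. Combining this with Cauchy's estimate on small discs, (\ref{hartogs}) and upper semicontinuity, we get
\begin{equation}\label{der}
f_n\leadsto u\ \text{ and }\ f_n'\leadsto v\quad\Longrightarrow\quad v\le u.
\end{equation}

We now define the limit measures. Given a family $\mathcal D$ of disjoint basins, let $g_{\mathcal D}$ be equal to the level of $D$ on each $D\in\mathcal D$, and to $g$ elsewhere. Put
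\begin{equation}\label{sweep}
\omega_{\mathcal D}=\omega|_{\C\setminus\bigcup\mathcal D}+\sum_{D\in\mathcal D}\frac1{2\pi}\,|\nabla g|\,ds|_{\partial D},
\end{equation}
where $ds$ is arc length. Thus the mass of $\omega$ in each $D\in\mathcal D$ is swept onto $\partial D$.

Let $0\le k\le r$. A basin $D$ is \emph{$k$--free} if there is a polynomial $P$ such that
\begin{equation}\label{free}
P^{(k)}\not\equiv0,\qquad [P]_D^2:=\sum_{j=0}^r\int_D|P^{(j)}|^2d\mu_j=0 .
\end{equation}
A maximal $k$--free basin is a \emph{$k$--lake}. When $\mathcal D$ is the family of all $k$--lakes, we write
$$G_k=g_{\mathcal D},\qquad\omega_k=\omega_{\mathcal D}.$$

Let $d(D)$ be the least $j$ for which $D\cap\supp\mu_j$ is infinite. If $[P]_D=0$, then $P^{(d(D))}\equiv0$. So $D$ is not $k$--free when $k\ge d(D)$. In particular, $G_r=g$ and $\omega_r=\omega$.

If no $\supp\mu_j$ has isolated points, then $D$ is $k$--free exactly when it misses $\supp\mu_0\cup\dots\cup\supp\mu_k$, and one can take $P=z^k$. In the setting of \cite{gk}, the union of the $0$--lakes is therefore the set $V$.

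\begin{lemma}\label{l1}
\begin{itemize}
\item[(a)] The function $g_{\mathcal D}$ is continuous and subharmonic, it equals $g$ near infinity, and $\frac1{2\pi}\Delta g_{\mathcal D}=\omega_{\mathcal D}$.
\item[(b)] Every $k$--free basin lies in a $k$--lake. Hence, if $t>G_k(z)$, the basin of level $t$ containing $z$ is not $k$--free.
\end{itemize}
\end{lemma}
\textbf{Proof.} (a) A member of $\mathcal D$ of level at least $\varepsilon$ contains a component of $U_\varepsilon$, so there are finitely many such members. Therefore the series of continuous functions
$$g_{\mathcal D}-g=\sum_{D\in\mathcal D}(g_{\{D\}}-g)$$
converges uniformly and has compact support. By Green's formula, the Laplacian of the term corresponding to $D$ is $|\nabla g|\,ds|_{\partial D}-2\pi\omega|_D$. This proves (a).

(b) Fix $z$ in a $k$--free basin, and let $D_s$ be the basin of level $s$ containing $z$. For large $s$ it contains $E$, so it is not $k$--free. Let $t$ be the supremum of the $s$ for which $D_s$ is $k$--free. The spaces $\{P:[P]_{D_s}=0\}$ have finite dimension and decrease with $s$, so they are constant for $s<t$ close to $t$. Hence $D_t=\bigcup_{s<t}D_s$ is $k$--free, and it is maximal. $\quad\Box$

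\section{Auxiliary results}

We begin with a local form of (C).

\begin{lemma}\label{l2}
Let $\mu$ be regular, let $D$ be a basin, and let $f_n\leadsto u$ in $D$. If $c\in\mathbb R$ and $\int_D|f_n|^2d\mu\le e^{2n(c+o(1))}$, then $u\le c$ on $K\cap D$.
\end{lemma}
\textbf{Proof.} Let $t$ be the level of $D$, and extend $f_n$ by $0$ to the rest of $U_t$. Choose $b<t'<t$ with $E\cap U_t\subset U_b$. We have $\|f_n\|_{U_{t'}}\le e^{Cn}$. By (B), there are an integer $M$ and $p_n\in\mathbb P_{Mn}$ with $\|f_n-p_n\|_{U_b}\le e^{cn}$ for large $n$. Then
$$\|W_tp_n\|_{L^2(\mu)}\le e^{n(c+o(1))}.$$
Since $W_t$ has no zeros on $K$, (C) gives $\|p_n\|_K\le e^{n(c+o(1))}$. By (A), $|f_n|\le e^{n(c+Mg+o(1))}$ on $U_b$. Hence $u\le c+Mg$ on $U_b\cap D$. $\quad\Box$

\medskip

The next lemma recovers the lower derivatives from the highest one.

\begin{lemma}\label{l3}
Let $D$ be a basin that is not $k$--free, and let $X\subset D$ be compact. There is $C$ such that, for all polynomials $p$,
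$$\|p^{(k)}\|_X\le C\left(\|p\|+\|p^{(r)}\|_D\right).$$
\end{lemma}
\textbf{Proof.} We may assume that $k<r$ and $X\supset E\cap D$. Let $S\in\mathbb P_{r-1}$ be the Taylor polynomial of $p$ at a fixed point of $D$. This point can be joined to the points of $X$ by paths in $D$ of bounded length. The integral form of the remainder gives
\begin{equation}\label{taylor}
\|p^{(j)}-S^{(j)}\|_X\le C\|p^{(r)}\|_D,\qquad0\le j\le r,
\end{equation}
and this estimate is valid in every basin. Hence $[S]_D\le\|p\|+C\|p^{(r)}\|_D$. On the finite dimensional space $\mathbb P_{r-1}$, the map $S\mapsto S^{(k)}$ vanishes on the null space of the seminorm $[\,\cdot\,]_D$. So $\|S^{(k)}\|_X\le C[S]_D$, and the lemma follows. $\quad\Box$

\medskip

Each $\mu_j$ controls only one derivative. The product of the derivatives, however, is controlled by the whole of $\mu$. This is why regularity of the sum is enough.

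\begin{lemma}\label{l4}
Let $\mu$ be regular, $p_n\in\mathbb P_n$ and $\|p_n\|=O(1)$. Then $\|p_n^{(r)}\|_K\le e^{o(n)}$. If $D$ is a basin of level $t$ that is not $k$--free, then $|p_n^{(k)}|\le e^{n(t+o(1))}$ uniformly on compact subsets of $D$.
\end{lemma}
\textbf{Proof.} The second statement follows from the first by (A) and Lemma \ref{l3}. If the first one fails, then after rescaling we have, for some $\delta>0$ and along a subsequence,
$$\|p_n^{(r)}\|_K=1,\qquad\|p_n\|\le e^{-\delta n}.$$
By (A) and (D) we may assume that $p_n^{(r)}\leadsto u_r$ in $\C$, with $u_r(z_0)\ge0$ at some $z_0\in K$. Take $t>0$ with $rt<\delta$. Let $D$ be the basin of level $t$ containing $z_0$, and put $d=d(D)$.

For $d\le j\le r$, Lemma \ref{l3} gives $p_n^{(j)}=O(e^{nt})$ on compact subsets of $D$. So we may assume that $p_n^{(j)}\leadsto u_j$ in $D$, and $u_j\ge u_r$ by (\ref{der}). Let $A_D$ be a nonzero polynomial that vanishes on the finite sets $D\cap\supp\mu_j$, $j<d$, and put
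$$f_n=A_D\prod_{j=d}^rp_n^{(j)}.$$
In the integral of $|f_n|^2$ with respect to $\mu_j$, $j\ge d$, we keep the factor $p_n^{(j)}$ and bound the others uniformly. This gives
$$\int_D|f_n|^2d\mu\le Ce^{2nrt}\|p_n\|^2\le Ce^{2n(rt-\delta)}.$$
Since $f_n\leadsto\sum_{j\ge d}u_j$, Lemma \ref{l2} yields $0\le\sum_{j\ge d}u_j(z_0)\le rt-\delta$, a contradiction. $\quad\Box$

\medskip

By Lemmas \ref{l1}(b) and \ref{l4}, the functions $\frac1n\log|p_n^{(k)}|$ are then locally uniformly bounded above in $\C$, and
\begin{equation}\label{upper}
\limsup\tfrac1n\log|p_n^{(k)}|\le G_k .
\end{equation}

\begin{lemma}\label{l5}
In the situation of Lemma \ref{l4}, suppose that $p_n=c_nz^n+\cdots$ with $|c_n|^{1/n}\to1/\cp K$. If $p_n^{(k)}\leadsto u_k$ in $\C$ for $0\le k\le r$ along a subsequence, then
$$u_r\le u_k\le G_k,\qquad u_r=g\ \text{ outside the interior of }K,$$
and $\nu(p_n^{(k)})\to\frac1{2\pi}\Delta u_k$ along that subsequence.
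\end{lemma}
\textbf{Proof.} The inequalities follow from (\ref{der}) and (\ref{upper}). In particular $u_r\le g$. By Jensen's formula, the mean of $\frac1n\log|p_n^{(r)}|$ over $|z|=R$ is at least $\log R-\log\cp K+o(1)$. For large $R$, the mean of $g$ is $\log R-\log\cp K$. Integrating over a large annulus, we see that $u_r=g$ almost everywhere in it. The maximum principle gives $u_r=g$ in $\C\setminus K$, and upper semicontinuity extends this to $\partial K$.

Taking Laplacians, we obtain the convergence of $\nu(p_n^{(k)})$ against compactly supported functions. No mass is lost, because $u_k=g$ near infinity. $\quad\Box$

\section{Main results}

\subsection{A criterion for regularity}

\begin{theorem}\label{t1}
We have $\lim_n\|Q_n\|^{1/n}=\cp E$ if and only if $\mu_0+\dots+\mu_r$ is regular.
\end{theorem}
\textbf{Proof.} Let $a>0$ and $l=\deg W_a$. The derivatives of order at most $r$ of the monic polynomial $W_aT_{n-l}$ vanish on $E\setminus U_a$. On $U_a$ they are $O(e^{2an}\|T_{n-l}\|_K)$, by (A) and Cauchy's estimates. So $\limsup\|Q_n\|^{1/n}\le\cp K$ in all cases. If $\mu$ is regular, Lemma \ref{l4} gives
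$$(\cp K)^{n-r}\le\|Q_n^{(r)}\|_K\le e^{o(n)}\|Q_n\|,$$
and the limit is $\cp K$.

For the converse we compare Gram determinants, a device familiar from \cite{bb}. Suppose that $\|Q_n\|^{1/n}\to\cp K$ and that $\mu$ is not regular. By (C) there are $\delta>0$ and, for infinitely many $n$, polynomials $P_n\in\mathbb P_n$ and points $z_n\in K$ such that
$$\|P_n\|_K=|P_n(z_n)|=1,\qquad\|P_n\|_{L^2(\mu)}\le e^{-\delta n}.$$
Let $B\supset U_1$ be a disc of diameter $\beta$. Choose $\rho>0$ so that $g\le\delta/(8r+16)$ within distance $\rho$ of $K$. Then choose $c\in(0,1)$ with $c\log(1+\beta/\rho)\le\delta/8$. Put $N=(r+2)n$, and consider the space
$$\mathcal V_n=\{P_n^{r+1}p:\ \deg p\le cn\}\subset\mathbb P_N,$$
whose dimension is at least $cn$.

On the circle $|z-z_n|=\rho$, the mean of $\log|P_n|$ is nonnegative. For any $x\in\C$, the mean of $\log|z-x|$ is
$$\log\max(\rho,|x-z_n|)\ge\log\|z-x\|_B-\log(1+\beta/\rho).$$
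So the maximum modulus of $f=P_n^{r+1}p\in\mathcal V_n$ on this circle is at least $e^{-\delta n/8}\|p\|_B$. By (A),
\begin{equation}\label{big}
\|f\|_K\ge e^{-\delta n/4}\|p\|_B .
\end{equation}

Fix $a\in(0,1/2)$ with $2ar\le\delta/4$ and $2a(r+2)^2<c\delta$. Let $|f|_1=\|W_af\|$, and let $|f|_2$ be the $L^2$ norm for area measure on $U_{2a}$. For every polynomial, $|f|_1+\|f\|_K\le C|f|_2$. If $f=P_n^{r+1}p\in\mathcal V_n$ and $j\le r$, each term in the Leibniz expansion of $(W_af)^{(j)}$ contains an undifferentiated factor $P_n$. The product of the remaining factors is $O(e^{2arn}\|p\|_B)$ on $U_a$. With (\ref{big}), this gives
$$|f|_1\le Ce^{-\delta n/2}|f|_2,\qquad f\in\mathcal V_n.$$
Let $\Gamma_1,\Gamma_2$ be the Gram determinants of $1,z,\dots,z^N$ for the two norms. By the min--max principle,
$$\Gamma_1/\Gamma_2\le e^{-c\delta n^2+O(n)}.$$

Each determinant is also the product, over $0\le i\le N$, of the least squared norm of a monic polynomial of degree $i$. For $|\cdot|_1$ the least norm is at least $\|Q_{i+\deg W_a}\|=(\cp K)^ie^{o(i)}$. For $|\cdot|_2$ it is at most $|T_i|_2\le(e^{2a}\cp K)^ie^{o(i)}$. Hence $\Gamma_1/\Gamma_2\ge e^{-2aN^2-o(N^2)}$, which contradicts the choice of $a$. $\quad\Box$

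\subsection{Growth of the kernels}

Put
$$\kappa_{n,k}(z)=\Big(\sum_{i=0}^n|q_i^{(k)}(z)|^2\Big)^{1/2}=\max\{|p^{(k)}(z)|:\ p\in\mathbb P_n,\ \|p\|\le1\}.$$
For each $k$--lake $D$, fix a polynomial $P_D$ satisfying (\ref{free}). Let $Z_k$ be the countable set formed by $E\setminus K$ and the zeros of all the $P_D^{(k)}$.

\begin{theorem}\label{t2}
If $\mu$ is regular and $0\le k\le r$, then
$$\lim_n\tfrac1n\log\kappa_{n,k}(z)=G_k(z),\qquad z\in\C\setminus Z_k.$$
\end{theorem}
\textbf{Proof.} The upper bound is (\ref{upper}). For the lower bound put $t=G_k(z)$. If $t=0$ there is nothing to prove, since $\kappa_{n,k}(z)$ is nondecreasing in $n$ and positive for $n\ge k$.

Let $t>0$. If $z$ lies in a $k$--lake $D$, then $D$ has level $t$, and we put $f=P_D$ on $D$ and $f=0$ on $U_t\setminus D$. Otherwise $z\notin U_t\cup E$, and we put $f=0$ on $U_t$. In both cases
$$\sum_{j=0}^r\int_{U_t}|f^{(j)}|^2d\mu_j=0 .$$

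Fix $a\in(0,t/4)$, let $F=\{z\}\cup(E\setminus U_a)$, and put $W(\zeta)=\prod_{x\in F}(\zeta-x)^{r+1}$. Choose a polynomial $H$ whose derivatives of order at most $r$ agree with those of $f$ on $F\cap U_t$ and vanish on $E\setminus U_t$. In the second case we also require $H^{(k)}(z)=1$. In both cases, then, $H^{(k)}(z)\ne0$.

The function $(f-H)/W$ is holomorphic in $U_t$. By (B), it can be approximated on $U_{2a}$ with error $O(e^{-n(t-3a)})$ by polynomials $s_n$ of degree at most $n-\deg W$. For large $n$, the polynomial $p_n=H+Ws_n$ lies in $\mathbb P_n$. Its derivatives of order at most $r$ agree with those of $H$ on $F$, and differ from those of $f$ by $O(e^{-n(t-3a)})$ on $U_a$. Hence
$$\|p_n\|=O(e^{-n(t-3a)}),\qquad p_n^{(k)}(z)=H^{(k)}(z).$$
It remains to let $a\to0$. $\quad\Box$

\subsection{Possible limits of the zeros}

The next theorem applies in particular whenever $E\subset\mathbb R$.

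\begin{theorem}\label{t3}
Let $\mu$ be regular, let $K$ have empty interior, and let $0\le k\le r$.
\begin{itemize}
\item[(a)] Every subsequence of $\nu(Q_n^{(k)})$ has a further subsequence converging to $\omega_{\mathcal D}$, for some family $\mathcal D$ of disjoint $k$--free basins. In particular, $\nu(Q_n^{(k)})\to\omega$ if there are no $k$--lakes, and this is always so for $k=r$.
\item[(b)] For each $k$--lake $D$ there are degrees $n_1<n_2<\cdots$, with $n_{i+1}/n_i\to1$, along which every limit point is of the form $\omega_{\mathcal D}$ with $D\in\mathcal D$.
\item[(c)] If $\nu(Q_n^{(k)})$ converges, then its limit is $\omega_k$.
\end{itemize}
\end{theorem}
\textbf{Proof.} (a) By Theorem \ref{t1}, Lemma \ref{l5} applies to $q_n$. Along a further subsequence, $q_n^{(k)}\leadsto u$ with $g\le u\le G_k$.

Suppose that $t=u(z_0)>g(z_0)$, so that $k<r$. For $g(z_0)<s\le t$, let $D_s$ be the basin of level $s$ containing $z_0$. Let $S_n\in\mathbb P_{r-1}$ be the Taylor polynomial of $q_n$ at $z_0$. Passing to a subsequence, we can write $S_n^{(k)}=b_n\widetilde S_n$, where $\widetilde S_n$ tends to a nonzero polynomial and $\frac1n\log|b_n|\to c\in[-\infty,\infty)$. By (\ref{taylor}) and Lemma \ref{l4},
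$$|q_n^{(k)}-b_n\widetilde S_n|\le e^{n(s+o(1))}\quad\text{locally uniformly in }D_s.$$
Take $s<t$. Then $t=u(z_0)\le\max(c,s)$, so $c\ge t>s$. The term $b_n\widetilde S_n$ therefore dominates, and $u\equiv c=t$ in $D_s$. Letting $s\to t$, we get $u\equiv t$ in $D_t$. This basin is $k$--free because $t\le G_k(z_0)$.

If two basins obtained in this way meet, they have the same level and so coincide. Hence $u=g_{\mathcal D}$ for a family as in the statement, and Lemmas \ref{l1} and \ref{l5} give (a).

(b) Let $t$ be the level of $D$, and take $z\in D\setminus Z_k$. Let $i(n)\le n$ be the index of a largest term in $\kappa_{n,k}(z)^2$. By Theorem \ref{t2},
$$e^{n(t+o(1))}=|q_{i(n)}^{(k)}(z)|\le\kappa_{i(n),k}(z),$$
and so $i(n)/n\to1$. Take for $n_1,n_2,\dots$ the values of $i(n)$ in increasing order. By (\ref{hartogs}), every limit $u=g_{\mathcal D}$ along these degrees has $u(z)\ge t$. This forces $D\in\mathcal D$.

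(c) The measure $\omega_{\mathcal D}$ determines $g_{\mathcal D}$, and hence $\mathcal D$. By (b), the family belonging to the limit contains every $k$--lake. $\quad\Box$

\subsection{Convergence for almost every weight}

Identify $\C$ with $\mathbb R^2$, and choose $L$ with $E\subset(-L,L)^2$. The functions
$$e_l(z)=\cos(\pi\,l\cdot z/L)+\sin(\pi\,l\cdot z/L),\qquad l\in\mathbb Z^2,$$
form a real orthogonal basis on this square. Fix any $\eta>0$. Let $\theta=(\theta_{j,l})$, where $0\le j\le r$ and $l\in\mathbb Z^2$, be independent random variables, uniformly distributed on $[-1,1]$. We put
\begin{equation}\label{random}
d\mu_j^\theta=\exp\Big(\sum_l\theta_{j,l}\,\varphi_l\Big)d\mu_j,\qquad\varphi_l=\eta\,e^{-\sqrt{|l|}}\,e_l .
\end{equation}
These weights are $C^\infty$, and they tend to $1$ in $C^\infty$ as $\eta\to0$, uniformly in $\theta$. We write $(\cdot,\cdot)_\theta$, $Q_{n,\theta}$ and $q_{n,\theta}$ for the corresponding inner product and polynomials. The lakes do not depend on $\theta$.

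\begin{theorem}\label{t4}
Let $\mu_0+\dots+\mu_r$ be regular. For almost every $\theta$ and every $0\le k\le r$, as $n\to\infty$ through all the integers,
$$\tfrac1n\log|q_{n,\theta}^{(k)}|\to G_k\ \text{ in }L^1_{\rm loc}(\C),\qquad\nu(Q_{n,\theta}^{(k)})\to\omega_k .$$
\end{theorem}

We prepare the proof with a lemma that holds for every $\theta$. The norms $\|\cdot\|_\theta$ are equivalent to $\|\cdot\|$, uniformly in $\theta$. Hence $\|Q_{n,\theta}\|_\theta\asymp\|Q_n\|$, and the quantities $\kappa_{n,k}(z)$ also change only by bounded factors. In particular, Lemma \ref{l5} applies to $q_{n,\theta_n}$ for any sequence of parameters $\theta_n$.

Call a pair $(k,z)$ \emph{admissible} if $z\notin Z_k$ and either $G_k(z)>0$, or $k=r$ and $z\in K$. For such a pair and $n>r$, put
$$X_n(\theta)=\frac{Q_{n,\theta}^{(k)}(z)}{\kappa_{n-1,k}(z)\,\|Q_n\|}.$$
Let a dot denote $\partial/\partial\theta_{j,l}$, and write $Q=Q_{n,\theta}$. Both $\dot Q$ and $\ddot Q$ lie in $\mathbb P_{n-1}$. Differentiating the orthogonality relations, we get for $p\in\mathbb P_{n-1}$
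\begin{align}
(\dot Q,p)_\theta&=-\int\varphi_l\,Q^{(j)}\,\overline{p^{(j)}}\,d\mu_j^\theta,\label{dot}\\
(\ddot Q,p)_\theta&=-\int\big(2\varphi_l\,\dot Q^{(j)}+\varphi_l^2\,Q^{(j)}\big)\overline{p^{(j)}}\,d\mu_j^\theta.\nonumber
\end{align}
Thus $\|\dot Q\|_\theta\le\|\varphi_l\|_E\|Q\|_\theta$ and $\|\ddot Q\|_\theta\le3\|\varphi_l\|_E^2\|Q\|_\theta$. It follows that
\begin{equation}\label{c2}
|\dot X_n|\le C_0e^{-\sqrt{|l|}},\qquad|\ddot X_n|\le C_0,
\end{equation}
with $C_0\ge1$ independent of $n,\theta,j,l$.

\begin{lemma}\label{l6}
Let $\mu$ be regular, $(k,z)$ admissible and $\varepsilon>0$. There is $n_0$ such that, for every $n\ge n_0$ and every $\theta$, some pair $(j,l)$ satisfies
$$\left|\frac{\partial X_n}{\partial\theta_{j,l}}(\theta)\right|\ge e^{-\varepsilon n}.$$
\end{lemma}
\textbf{Proof.} Suppose that this fails at $\theta=\theta_n$ for infinitely many $n$. Write $p_n=q_{n,\theta_n}$. Define $R_n\in\mathbb P_{n-1}$ and $\kappa_n'>0$ by
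$$\|R_n\|_{\theta_n}=1,\qquad p^{(k)}(z)=\kappa_n'\,(p,R_n)_{\theta_n}\quad\text{for }p\in\mathbb P_{n-1}.$$
Then $\kappa_n'\asymp\kappa_{n-1,k}(z)$, and Theorem \ref{t2} gives
\begin{equation}\label{Rbig}
R_n^{(k)}(z)=\kappa_n'=e^{n(G_k(z)+o(1))}.
\end{equation}
By (\ref{dot}) with $p=R_n$, our supposition implies that
\begin{equation}\label{fourier}
\Big|\int e_l\,p_n^{(j)}\,\overline{R_n^{(j)}}\,d\mu_j^{\theta_n}\Big|\le Ce^{\sqrt{|l|}-\varepsilon n}\qquad\text{for all }j,l .
\end{equation}
We will deduce that, for some $\delta>0$ and along a subsequence,
\begin{equation}\label{Rsmall}
\|R_n^{(r)}\|_K\le e^{-\delta n}.
\end{equation}
We may assume that $p_n^{(j)}\leadsto u_j$ and $R_n^{(j)}\leadsto v_j$ in $\C$ for $0\le j\le r$. If $v_r\equiv-\infty$, then (\ref{Rsmall}) is clear. Otherwise, by (\ref{der}) and Lemma \ref{l5}, none of the limits is identically $-\infty$.

Put $t=\varepsilon/(8r+4)$. Let $D$ be any basin of level $t$, and let $d=d(D)\le j\le r$. By Lemma \ref{l4}, both $|p_n^{(j)}|$ and $|R_n^{(j)}|$ are at most $e^{n(t+o(1))}$ on compact subsets of $D$. Take a cutoff function $\chi$ with compact support in $D\cap(-L,L)^2$, equal to $1$ on $E\cap D$, and such that
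$$|\partial^\alpha\chi|\le C^{|\alpha|+1}(|\alpha|!)^{3/2}\qquad\text{for all }\alpha;$$
see \cite[Theorem 1.4.2]{ho}. By Cauchy's estimates and Leibniz's rule, the function
$$\psi_n=\chi\,\overline{p_n^{(j)}}\,R_n^{(j)}$$
satisfies bounds of the same form, multiplied by $e^{n(2t+o(1))}$. Integrate by parts a number of times equal to a small multiple of $|l|^{2/3}$. This shows that the coefficient of $e_l$ in the expansion of $\psi_n$ has modulus at most $e^{n(2t+o(1))}e^{-c|l|^{2/3}}$, with $c>0$, uniformly in $l$. We multiply (\ref{fourier}) by these coefficients and sum over $l$. Since $2/3>1/2$, the result is
$$\int_D|p_n^{(j)}R_n^{(j)}|^2d\mu_j\le e^{n(2t-\varepsilon+o(1))},\qquad d\le j\le r .$$

With $A_D$ as in the proof of Lemma \ref{l4}, put $f_n=A_D\prod_{j=d}^rp_n^{(j)}R_n^{(j)}$. Then
$$\int_D|f_n|^2d\mu\le e^{n(4rt+2t-\varepsilon+o(1))}=e^{n(-\varepsilon/2+o(1))}.$$
By (\ref{der}) and Lemma \ref{l2},
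$$(r-d+1)(u_r+v_r)\le\sum_{j=d}^r(u_j+v_j)\le-\varepsilon/4\qquad\text{on }K\cap D.$$
The basins of level $t$ cover $K$, and $u_r=0$ on $\partial K$ by Lemma \ref{l5}. So $v_r\le-\varepsilon/(4r+4)$ on $\partial K$. Now (\ref{hartogs}) and the maximum modulus principle give (\ref{Rsmall}).

If $k=r$ and $z\in K$, then (\ref{Rsmall}) contradicts (\ref{Rbig}). If $G_k(z)>0$, we apply Lemma \ref{l3} in the basin of level $G_k(z)+\delta/2$ containing $z$, which is not $k$--free. With (A) and (\ref{Rsmall}) it gives
$$|R_n^{(k)}(z)|\le C\big(1+e^{n(G_k(z)-\delta/2)}\big),$$
and this again contradicts (\ref{Rbig}). $\quad\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{t4}.} Let $X:[-1,1]\to\C$ satisfy $|X''|\le C_0$, and let $a>0$ and $0<b\le1$. We claim that
\begin{equation}\label{sub}
\operatorname{meas}\{s:\ |X(s)|\le a,\ |X'(s)|\ge b\}\le20\,C_0\,a/b^2 .
\end{equation}
To see this, cut $[-1,1]$ into at most $5C_0/b$ intervals of length at most $b/(2C_0)$. If $|X'|\ge b$ at some point of one of them, then $|X(s)-X(s')|\ge b|s-s'|/2$ throughout it. So the part of that interval where $|X|\le a$ has diameter at most $4a/b$, and (\ref{sub}) follows.

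Fix an admissible pair $(k,z)$ and $\varepsilon\in(0,1)$. For large $n$, (\ref{c2}) shows that the index given by Lemma \ref{l6} has $|l|\le n^2$. There are $O(n^4)$ such pairs $(j,l)$. For each of them we apply (\ref{sub}) in the variable $\theta_{j,l}$, with $a=e^{-3\varepsilon n}$ and $b=e^{-\varepsilon n}$, and then integrate over the other variables. We obtain
$$\operatorname{Prob}\{|X_n|\le e^{-3\varepsilon n}\}\le Cn^4e^{-\varepsilon n}.$$
Since $\varepsilon$ is arbitrary, the Borel--Cantelli lemma and Theorem \ref{t2} show that almost surely
\begin{equation}\label{lower}
\liminf_n\tfrac1n\log|q_{n,\theta}^{(k)}(z)|\ge G_k(z).
\end{equation}

For each $k$, choose a countable dense subset of the open set $\{G_k>0\}$ that avoids $Z_k$. For $k=r$, add a countable dense subset of $K$; note that $Z_r=E\setminus K$. Almost every $\theta$ satisfies (\ref{lower}) at all these points. Fix such a $\theta$, and let $u_0,\dots,u_r$ be limits as in Lemma \ref{l5}, along any subsequence.

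By (\ref{hartogs}), $u_k\ge G_k$ at the chosen points. As $u_k$ is upper semicontinuous and $G_k$ is continuous, we get $u_k\ge G_k$ on $\{G_k>0\}$ and $u_r\ge0$ on $K$. On the set $\{G_k=0\}\subset K$ we then have $u_k\ge u_r\ge0$. Hence $u_k=G_k$ everywhere. All subsequential limits coincide, and the theorem follows from Lemmas \ref{l1} and \ref{l5}. $\quad\Box$

\medskip

For $r=0$ there are no lakes, and we obtain a statement about standard orthogonal polynomials.

\begin{corollary}\label{c1}
Let $\mu$ be a regular measure in the plane satisfying the standing assumption. For almost every $\theta$, the zero distributions of the polynomials orthogonal with respect to $\mu^\theta$ converge to the equilibrium measure, whether or not $K$ has interior points.
\end{corollary}

\noindent\textbf{Remark 1.} For arc length on the unit circle, $Q_n=z^n$. For any positive analytic weight on the circle, the zeros stay in a smaller disc (see \cite{nt}). So the smooth weights in Theorem \ref{t4} and Corollary \ref{c1} cannot be replaced by analytic ones.

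\medskip

\noindent\textbf{Remark 2.} Multiplying each $\mu_j$ by $e^{h_j}$, with $h_j$ real and continuous, changes neither regularity nor the lakes. Theorem \ref{t4} therefore shows that the set of $(h_0,\dots,h_r)\in C(E)^{r+1}$ for which the zero distributions converge to $\omega_0$ is prevalent in the sense of \cite{hsy}.

\section{Inner products with symmetries}

Symmetric data may belong to the exceptional set of Theorem \ref{t4}. We examine two cases, both within the setting of \cite{gk}. In the first, the cancellation is exact.

\begin{proposition}\label{p1}
Let $E_0=[-3,-2]\cup[2,3]$, $E=E_0\cup[-1,1]$ and
$$(p,q)=\int_{E_0}p\,\overline q\,dx+\int_Ep'\,\overline{q'}\,dx .$$
Then $\nu(Q_n)\to\omega$ along the odd degrees, while $\nu(Q_n)\to\omega_0\ne\omega$ along a sequence of even degrees.
\end{proposition}
\textbf{Proof.} The $0$--free basins are those that contain $[-1,1]$ and miss $E_0$, so there is exactly one $0$--lake. For odd $n$, symmetry gives $q_n(0)=0$. Integrating $q_n'$ from the origin and using Lemma \ref{l4}, we get $|q_n|\le e^{n(s+o(1))}$ near the origin, for every $s>0$. So every limit $g_{\mathcal D}$ along odd degrees vanishes at $0$, and $\mathcal D$ is empty. The second statement now follows from Theorem \ref{t3}(b). $\quad\Box$

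\medskip

In the second case only the derivative term is symmetric. For $a=1/2$ this is the example of \cite{gk} described in the introduction. The leading term cancels for even degrees, but the next one does not.

\begin{theorem}\label{t5}
Let $0<a<1$, $I=[a,1]$, $E=I\cup(-I)$ and
$$(p,q)=\int_Ip\,\overline q\,dx+\int_Ep'\,\overline{q'}\,dx .$$
Then, along all the degrees,
$$\nu(Q_n)\to\omega|_I+\frac1{2\pi}|\nabla g|\,ds|_{\partial D},$$
where $D$ is the component of $\{g<g(0)\}$ containing $-I$.
\end{theorem}
\textbf{Proof.} The set $U_t$ is the preimage under $z\mapsto z^2$ of the interior of an ellipse with foci $a^2$ and $1$. It is connected exactly when $t>g(0)$, so $D$ is the only $0$--lake. Put $\Lambda(y)=\int_{-a}^ay\,dx$. It suffices to prove that
\begin{equation}\label{goal}
|\Lambda(q_n')|\ge e^{n(g(0)-o(1))}.
\end{equation}
Indeed, $q_n(a)$ is bounded because $\|q_n\|=1$, so (\ref{goal}) gives the same lower bound for $|q_n(-a)|$. By (\ref{hartogs}), every limit $g_{\mathcal D}$ in the proof of Theorem \ref{t3} then has $\mathcal D=\{D\}$.

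\smallskip

\emph{The standard polynomials.} Let $y_i=\gamma_ix^i+\cdots$, $\gamma_i>0$, be orthonormal in $L^2(E)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(E)$ or $L^2(I)$. As functions of $t=x^2$, the polynomials $y_{2i}$ and $y_{2i+1}/x$ are orthonormal on $[a^2,1]$ for the weights $t^{-1/2}$ and $t^{1/2}$, respectively. By Szeg\H{o}'s theorem \cite[Chapter XII]{sz}, $\gamma_{i+2}/\gamma_i$ is bounded and, for even $i$, the ratio $y_{i+2}/y_i$ converges uniformly near $0$ to a function of modulus $e^{2g}$.

Put $\lambda_i=\Lambda(y_i)$, which vanishes for odd $i$. For even $i$ and $|x|\le a$, the location of the zeros gives
$$(1-x^2/a^2)^{i/2}\le y_i(x)/y_i(0)\le(1-x^2)^{i/2}.$$
So $b_i=\lambda_i/y_i(0)\asymp i^{-1/2}$, and the integral defining $b_i$ concentrates at the origin. By the convergence of the ratios, along even $i$,
\begin{equation}\label{lam}
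b_{i+2}/b_i\to1,\qquad|\lambda_{i+2}/\lambda_i|\to e^{2g(0)}>1 .
\end{equation}

\emph{Reduction to a compact perturbation.} Define $J:L^2(E)\to L^2(I)$ by letting $Jy$ be the primitive of $y|_I$ with mean zero. This operator is compact. Put $T=J^*J$.

For $\psi\in L^2(I)$ with mean $\psi_0$, the function $J^*\psi$ equals $\int_x^1(\psi-\psi_0)$ on $I$ and $0$ on $-I$. Its extension $F$ by zero is absolutely continuous on $[-1,1]$. The coefficients of $F$ in the orthonormal Legendre basis satisfy
$$\sum_ll(l+1)|F_l|^2=\int_{-1}^1(1-x^2)|F'|^2dx\le\|\psi\|_2^2 .$$
As $y_i$ is orthogonal to $\mathbb P_{i-1}$, we have $|\langle Jy_i,\psi\rangle|^2\le\sum_{l\ge i}|F_l|^2$. Together with the compactness of $J^*$, this gives
\begin{equation}\label{weak}
\|Jy_i\|_2=O(1/i),\qquad i\,Jy_i\to0\ \text{ weakly},\qquad\|Ty_i\|_2=o(1/i).
\end{equation}

Let $m=n-1$. Since $(q_n,1)=0$, we have $q_n|_I=Jq_n'$. The other orthogonality relations say that $(1+T)q_n'$ is orthogonal to $\mathbb P_{m-1}$ in $L^2(E)$. Write $q_n'=c_n(y_m+h_m)$ with $h_m\in\mathbb P_{m-1}$. Then
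\begin{equation}\label{hm}
\langle h_m,y\rangle=-\langle T(y_m+h_m),y\rangle,\qquad y\in\mathbb P_{m-1}.
\end{equation}
Taking $y=h_m$, we get $\|h_m\|_2\le\|Ty_m\|_2=o(1/m)$. In particular $c_n\to1$.

\smallskip

\emph{Even $m$.} By (\ref{lam}), the norm of $\Lambda$ on $\mathbb P_{m-1}$ is $O(|\lambda_m|)$. Hence $\Lambda(q_n')=\lambda_m(1+o(1))$, and (\ref{goal}) holds.

\smallskip

\emph{Odd $m$.} Now $\lambda_m=0$. Put
$$\rho_m=\sum_{i<m}\frac{\lambda_i}{\lambda_{m-1}}\,y_i,\qquad\sigma_m=\sum_{i<m}\frac{y_i(0)}{y_{m-1}(0)}\,y_i,$$
so that $\Lambda(q_n')=c_n\lambda_{m-1}\langle h_m,\rho_m\rangle$. By (\ref{lam}), the coefficients of $y_i$ in both sums are $O(\tau^{m-i})$ for some $\tau<1$, and their difference tends to $0$ when $m-i$ is fixed. Since $m/(i+1)\le m-i$, dominated convergence and (\ref{weak}) give
$$\|T\rho_m\|_2=o(1/m),\qquad\|J(\rho_m-\sigma_m)\|_2=o(1/m).$$
Write $w=Jy_m$. From (\ref{hm}) we obtain
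$$\langle h_m,\rho_m\rangle=-\langle w,J\sigma_m\rangle+o(m^{-2}).$$

By the Christoffel--Darboux formula, $\sigma_m=A_my_m/x$ with $A_m=\gamma_{m-1}/\gamma_m\le1$. Moreover $A_m\ge a$, because $\|\sigma_m\|_2\ge1$. Integration by parts shows that $J(y_m/x)$ differs from $w/x+J(w/x^2)$ by a constant. By (\ref{weak}) and compactness, $\|J(w/x^2)\|_2=o(1/m)$. As $w$ has mean zero,
$$\langle w,J\sigma_m\rangle=A_m\int_I\frac{w^2}x\,dx+o(m^{-2})\ge a\|w\|_2^2+o(m^{-2}).$$

It remains to bound $\|w\|_2$ from below. We use, in turn, the Legendre expansion of $w$ on $I$, the evenness of $y_m^2$, and the extremal property of $y_{m+4}$:
\begin{align*}
(m+1)(m+2)\|w\|_2^2&\ge\int_I(1-x)(x-a)\,y_m^2\,dx\\
&\ge c\int_E\big((1-x^2)(x^2-a^2)\,y_m\big)^2dx\ge c\,\frac{\gamma_m^2}{\gamma_{m+4}^2}\ge c'>0 .
\end{align*}
Hence $|\Lambda(q_n')|\ge c''m^{-2}|\lambda_{m-1}|$ for large odd $m$, and (\ref{goal}) holds in this case too. $\quad\Box$

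\medskip

\noindent\textbf{Remark 3.} The proof shows that the size of $q_n$ on $-I$ carries an extra factor of order $n^{-2}$ when $n$ is even. Such a factor separates the two parities in computations of moderate degree, but it disappears when $n$th roots are taken. We do not have a general criterion that decides, for a prescribed inner product with lakes, whether it behaves as in Theorem \ref{t5} or as in Proposition \ref{p1}.

\end{document}
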